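\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\del}{\delta}
\newcommand{\iy}{\infty}
\newcommand{\leb}{\mathrm{Leb}}
\newcommand{\law}{\mathrm{Law}}
\newcommand{\uY}{\underline Y}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Branching-selection systems with general motion and fitness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A hydrodynamic limit is proved for branching-selection systems with Markov motion, nonlocal branching and a general fitness function $F$. This extends Atar's theorem on motionless particles in $\R^d$, and covers $N$-particle branching Brownian motion in $\R^d$ with no symmetry assumption on $F$. For the latter model, the condition on $F$ is necessary and sufficient for the free boundary problem to be solvable for all initial data, and without it the empirical measures may fail to converge. For a class of $F$ that includes $\min_ix_i$ and $\max_ix_i$, the limit is the unique classical solution. For motionless particles, the optimal rate $N^{-1/2}$ is obtained with no regularity assumptions.
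\end{abstract}

\maketitle

\section{Introduction}

Consider $N$ particles in a Polish space $E$, the main example being $E=\R^d$. They move independently, each as a time-homogeneous Markov process $X$, and each gives birth at rate $1$. The child of a particle at $x$ is placed according to a probability kernel $\rho(x,\cdot)$. At a birth, the least fit of the $N+1$ particles is removed, fitness being measured by a Borel function $F:E\to\R$. Ties are resolved by any nonanticipating rule. Let $\bar\xi^N_t$ be the empirical measure of the living particles at time $t$, and $\ell^N_t$ the least fitness among them.

With $L$ the generator of $X$, one expects $\bar\xi^N$ to converge to a solution of the free boundary problem (FBP)
\begin{equation}\label{fbp}
\begin{cases}
\partial_t\xi_t=L^*\xi_t+\xi_t\rho & \text{on }\{F>\ell_t\},\ t>0,\\
\xi_t=0 & \text{on }\{F\le\ell_t\},\ t>0,\\
\xi_t(E)=1, & t>0,\\
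\xi_0=\mu,
\end{cases}
\end{equation}
in which both $\xi$ and $\ell$ are unknown. We prove this. The essential hypothesis is that the minimal fitness along a line of descent, over any time interval, has an atomless law.

Models of this kind go back to \cite{BDMM}. When $X$ is constant in time, the limit was found by Durrett and Remenik \cite{DR} for $E=\R$ and $F(x)=x$. Atar \cite{A} treated $E=\R^d$ and general continuous $F$, by an argument that relies on the monotonicity of $\ell$. When $X$ is Brownian motion and $\rho(x,\cdot)=\del_x$, the model is the $N$-particle branching Brownian motion ($N$-BBM), and $\ell$ need not be monotone. Its limit is known for $F(x)=x$ on $\R$ \cite{DFPS,BBP} and for $F(x)=-\|x\|$ on $\R^d$ \cite{BBNP1,BBNP2}. On the line there are extensions to nonlocal branching \cite{DFPS2} and to other motions \cite{A2,BF}. Different removal rules are studied in \cite{AMW,M}. The cited results on moving particles with removal of the least fit all use a one-dimensional order structure. For the $N$-BBM with general $F$, the limit \eqref{fbp} was predicted in \cite[\S1]{BBNP1}, and proving it is listed as an open question in \cite[\S1]{A}.

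Theorem \ref{main} below treats the motionless and moving models together. Theorem \ref{still} sharpens it in the setting of \cite{A}. Theorem \ref{bbm} and Proposition \ref{cex} address the question about the $N$-BBM. The prediction holds when $F$ has no valley, in a sense defined in \S\ref{s22}. It fails for some initial law whenever $F$ has one.

As in \cite{BF}, we read \eqref{fbp} as an inverse first passage problem. For real-valued processes that problem is studied in \cite{EJ,BEES,KS}. The general uniqueness theorem of \cite{KS} asks for an order-preserving Markov process on an interval, and assumes that hitting a boundary and crossing it occur simultaneously. Here the process is the fitness along a line of descent, which is usually not Markov. We replace order preservation by the argument that Loynes \cite{L} introduced for Root's barriers, also used in \cite{BEES}. Encoding selection by an ordering between removed and living particles follows \cite{A2}, and resembles the monotonicity principle of \cite{BEES}. The main new ingredient is Lemma \ref{cross}. It shows that if a path cannot touch a \emph{constant} boundary without crossing it, then the same holds for every Borel boundary, outside a deterministic null set of times.

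The results are stated, and their proofs outlined, in \S\ref{s2}. The general theorem is proved in \S\ref{s3}. Motionless and Brownian particles are treated in \S\ref{s4} and \S\ref{s5}. The appendix contains the counterexample to convergence.

\medskip
\emph{Notation.} Write $\ip\nu f=\int f\,d\nu$, $\nu\rho=\int\nu(dx)\rho(x,\cdot)$ and $\rho f(x)=\ip{\rho(x,\cdot)}f$. Spaces of finite measures carry the weak topology, and spaces $D$ of c\`adl\`ag paths the $J_1$ topology. For a real c\`adl\`ag path $y$, let $\underline y_t=y_t\wedge y_{t-}$ and $\overline y_t=y_t\vee y_{t-}$. Densities of subsets of $\R$ refer to Lebesgue measure, $\leb$. The letter $B$ denotes standard Brownian motion and $p_t$ its transition density. The abbreviation whp means with probability tending to $1$ as $N\to\iy$.

\section{Assumptions and main results}\label{s2}

\subsection{Assumptions and macroscopic dynamics}
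Throughout, $X$ and $F(X)$ have c\`adl\`ag paths, and the law of $X$ is a Borel function of its starting point. The initial configuration is independent of the subsequent randomness.

Let $Z$ be the Markov process that starts with law $\mu$, moves as $X$, and is relocated according to $\rho$ at the times of an independent rate-$1$ Poisson process. It describes a typical line of descent. Put $Y=F(Z)$ and $\mu_t=\law(Z_t)$.

\begin{assumption}\label{ass}
(i) For all $0<p<q$ and $a\in\R$, $\PP(\inf_{[p,q]}Y=a)=0$.

(ii) For all $t>0$, $\mu_t\ll\int_0^\iy e^{-h}\mu_h\,dh$.

(iii) One has $\ip{\bar\xi^N_0}f\to\ip\mu f$ in probability for all bounded Borel $f$. Alternatively, this holds for all bounded continuous $f$, the function $F$ is continuous, and the law of $Z$ is continuous in its starting point.
\end{assumption}

Part (ii) is automatic for motionless and for Brownian particles. The first form of (iii) holds for i.i.d.\ initial positions. The continuity of the law of $Z$ in the second form holds if $X$ is a L\'evy process (possibly constant) and $x\mapsto\rho(x,\cdot)$ is weakly continuous.

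The Dirichlet problem in \eqref{fbp} is interpreted through the Feynman--Kac formula. For a Borel function $\ell:(0,\iy)\to[-\iy,\iy)$, let $\tau_\ell=\inf\{t>0:Y_t\le\ell_t\}$. A pair $(\xi,\ell)$ is a \emph{solution} of \eqref{fbp} if
\begin{equation}\label{sol}
\xi_t=e^t\,\PP(Z_t\in\cdot\,,\ \tau_\ell>t),\qquad \xi_t(E)=1,\qquad t\ge0,
\end{equation}
and the infimum defining $\tau_\ell$ is a.s.\ attained. The last requirement is automatic if $\ell$ is upper semicontinuous. The mass condition says that $\tau_\ell$ is exponential with mean $1$. Given $\xi$, the least fitness in the population is
\[
\la_t=\inf\{a:\xi_t(F<a)>0\}\in[-\iy,\iy).
\]

\subsection{Main results}\label{s22}

\begin{theorem}\label{main}
Under Assumption \ref{ass}, problem \eqref{fbp} has a solution, and one can take $\ell_t=\la_t$ for a.e.\ $t$. All solutions have the same component $\xi$, which is continuous in $t$. If $f(x)=g(x,F(x))$ with $g$ bounded and continuous, then for every $T$,
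\[
\sup_{t\le T}|\ip{\bar\xi^N_t-\xi_t}f|\to0\quad\text{in probability.}
\]
In particular, $\bar\xi^N\to\xi$ in probability, locally uniformly in time.
\end{theorem}

The next result concerns the model of \cite{A,DR}.

\begin{theorem}\label{still}
Let $X$ be constant in time, and let $\mu\rho^k(F=a)=0$ for all $k\ge0$ and $a\in\R$.

(a) Assumption \ref{ass}(i),(ii) hold, and $\xi_t=1_{\{F>\la_t\}}\big(\mu+\int_0^t\xi_s\rho\,ds\big)$.

(b) If the initial positions are i.i.d.\ with law $\mu$, then for all $N$, $t$ and Borel $f$ with $|f|\le1$,
\[
\big(\E\ip{\bar\xi^N_t-\xi_t}f^2\big)^{1/2}\le 2(1+\sqrt t)\,e^{2t}N^{-1/2}.
\]

(c) Let Assumption \ref{ass}(iii) hold, let $\ell^N_0\to\la_0\in\R$ in probability, and let $\mu(a<F<a')>0$ whenever $\la_0\le a<a'$. Then $\la$ is continuous and nondecreasing, and $\ell^N\to\la$ in probability, locally uniformly on $[0,\iy)$.
\end{theorem}

\begin{remark}
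The identity in (a) is the integrated form of the FBP in \cite{A}, so Theorem \ref{main} and part (c) recover the limit theorem of that paper. For i.i.d.\ initial positions, $F$, $\rho$ and $\mu$ need no continuity, domination or densities. The order $N^{-1/2}$ in (b) is optimal already at $t=0$. When the initial data converge only weakly, we read the continuity hypothesis of \cite{A} as including continuity of $\rho(x,\cdot)$ in $x$. Some such condition is needed, as one sees by changing $\rho(x,\cdot)$ at rational $x$ and starting all particles at rational points.
\end{remark}

Say that a continuous $F:\R^d\to\R$ has a \emph{valley} if
\[
\PP\Big(\min_{t\in[p,q]}F(B_t)=a\Big)>0\quad\text{for some $a\in\R$ and $0<p<q$.}
\]
This does not depend on the initial law of $B$. A typical example is $F(x)=|x_1|$.

For the $N$-BBM, a \emph{classical solution} is a pair of continuous functions $u:\R^d\times(0,\iy)\to[0,\iy)$ and $\ell:(0,\iy)\to\R$ with the following properties. In $\{F(x)>\ell_t\}$, $u$ is $C^{2,1}$ and $\partial_tu=\frac12\Delta u+u$. Elsewhere, $u=0$. Each $u(\cdot,t)$ has integral $1$, and $u(x,t)dx\to\mu$ as $t\downarrow0$.

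\begin{theorem}\label{bbm}
Consider the $N$-BBM in $\R^d$, $d\ge1$, where $F$ is continuous and has Lebesgue null level sets. Let $\bar\xi^N_0\to\mu$ in probability.

(a) If $F$ has no valley, then Assumption \ref{ass}, and hence the conclusion of Theorem \ref{main}, holds for every $\mu$. If $F$ has a valley, then there is an absolutely continuous $\mu$ for which \eqref{fbp} has no solution.

(b) If $F$ has no valley and is Lipschitz, then $\la$ is finite and continuous on $(0,\iy)$, and $\ell^N\to\la$ in probability, locally uniformly on $(0,\iy)$.

(c) Suppose, in addition to the hypotheses of (b), that for every $x$ with $F(x)<\sup F$ there is a unit vector $e$ such that
\begin{equation}\label{desc}
\limsup_{h\downarrow0}h^{-1}\big(F(x+he)-F(x)\big)<0.
\end{equation}
Then $\xi_t(dx)=u(x,t)dx$, where $(u,\la)$ is the unique classical solution.
\end{theorem}

\begin{remark}
Let $F$ have null level sets. Suppose that, outside a polar set, each $x$ with $F(x)<\sup F$ is the vertex of a truncated open cone contained in $\{F<F(x)\}$. Then $F$ has no valley, because $B$ enters $\{F<a\}$ immediately after its first visit to $\{F=a\}$ in $[p,q)$. For $d\ge2$ this covers all norms and all $C^1$ functions with countably many critical points. For Lipschitz $F$, the cone condition follows from \eqref{desc}. Thus (a)--(c) all apply to $\min_ix_i$ and $\max_ix_i$, the examples suggested in \cite{A}. They also apply to every concave Lipschitz $F$ with null level sets. Brownian particles with nonlocal branching are covered by Lemma \ref{verify}.
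\end{remark}

A valley can also destroy convergence. In particular, the hypotheses placed on $F$ in \cite{A} do not suffice for the $N$-BBM.

\begin{proposition}\label{cex}
There is a continuous surjection $F:\R\to\R$ with finite level sets, and a time $\del>0$, such that for the $N$-BBM with i.i.d.\ initial positions uniform on $[-2,2]$, $\bar\xi^N_\del$ does not converge in law.
\end{proposition}

We do not obtain a rate for moving particles, nor do we study which other limit equations can arise in the presence of a valley.

\subsection{Proof outline}
Theorem \ref{main} is proved in three steps.

(a) \emph{Touching implies crossing.} Slide the path of $Y$ in time against a fixed boundary. If touching without crossing had positive probability, it would occur for a set of shifts of positive measure. A density argument then produces a local minimum of $Y$ at one of countably many deterministic levels. This contradicts Assumption \ref{ass}(i).

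(b) \emph{Uniqueness.} By (a), the removal time of a line of descent is a crossing time. By Loynes' argument, two such times with the same exponential law coincide.

(c) \emph{Compactness.} Mark each line of descent in the system without selection by the time at which selection would remove it. The paths obey a law of large numbers, and the marks are asymptotically exponential. Every limit of their joint empirical law is of the type considered in (b). No compactness of $\ell^N$ is needed.

\section{Proof of the main result}\label{s3}

Let Assumption \ref{ass} hold. Regard $\hat Z=(Z,Y)$ as a random element of $\mathbb D=D([0,\iy),E\times\R)$. Part (ii) and the Markov property give
\begin{equation}\label{ac}
\law(\hat Z_{p+\cdot})\ll\int_0^\iy e^{-h}\law(\hat Z_{h+\cdot})\,dh,\qquad p>0.
\end{equation}
A path has countably many jumps, so the right side does not charge the paths that jump at a given time. Hence $\hat Z$ has no fixed time of discontinuity.

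\subsection{Uniqueness}
Let $b:(0,\iy)\to[-\iy,\iy)$ be Borel. Call a level $a$ \emph{flat} if $\leb\{b=a\}>0$. There are at most countably many flat levels. Let $G_b$ be the Borel set of those $t>0$ for which at least one of the following holds:
\begin{itemize}
\item[(G1)] $\{r:b_r>b_t\}$ has positive upper density at $t$;
\item[(G2)] $\{r:b_r=b_t\}$ has density $1$ at $t$.
\end{itemize}
The first lemma restates the classical fact that strict approximate maxima form a null set.

\begin{lemma}\label{good}
Almost every $t>0$ belongs to $G_b$.
\end{lemma}

\begin{proof}
By the density theorem, (G2) holds for a.e.\ $t$ such that $b_t$ is flat. If $b_t$ is not flat and (G1) fails, then $\{b\ge b_t\}$ has density $0$ at $t$. So $t$ lies in one of the Borel sets
\[
A_n=\{t:\leb(\{b\ge b_t\}\cap[t-\eps,t+\eps])\le\eps/4\text{ for all }\eps<1/n\}.
\]
Suppose $\leb(A_n)>0$. Take an interval $I$ of length $\eps<1/n$ such that $A=A_n\cap I$ has measure greater than $\eps/2$. By symmetry, $\{(t,r)\in A^2:b_r\ge b_t\}$ has measure at least $\leb(A)^2/2$. By the definition of $A_n$, it has measure at most $\leb(A)\eps/4$. This is a contradiction.
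\end{proof}

\begin{lemma}\label{cross}
Almost surely, the following holds for every $t\in G_b$ with $\uY_t\le b_t$: each neighborhood of $t$ meets $\{r:Y_r<b_r\}$ in a set of positive measure.
\end{lemma}

\begin{proof}
Fix $I=(p,q)$ with rational $0<p<q$. Let $\mathcal A$ be the set of c\`adl\`ag paths $y$ such that
\[
y_{r-p}\ge b_r\text{ for a.e.\ }r\in I,\qquad \underline y_{t-p}\le b_t\text{ for some }t\in G_b\cap I.
\]
This set is a projection of a Borel set, so it is universally measurable. It suffices to prove $\PP(Y_{p+\cdot}\in\mathcal A)=0$. By \eqref{ac} and Fubini's theorem, this follows from
\begin{equation}\label{shift}
\leb\{h>-p:Y_{p+h+\cdot}\in\mathcal A\}=0\quad\text{a.s.}
\end{equation}

By Assumption \ref{ass}(i), a.s.\ no infimum of $Y$ over a compact rational subinterval of $(0,\iy)$ is a flat level of $b$. Fix such a path, and let
\[
H=\{h>-p:Y_{r+h}\ge b_r\text{ for a.e.\ }r\in I\}.
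\]
Let $H^*$ be the set of density points of $H$. The set in \eqref{shift} is contained in $H$, so it is enough to show that it misses $H^*$. Suppose instead that $h_0\in H^*$, $t\in G_b\cap I$, and
\begin{equation}\label{touch}
\uY_v\le b_t,\qquad\text{where } v=t+h_0>0.
\end{equation}

\emph{Case (G1).} By Fubini's theorem, a.e.\ $r\in I$ has the property that $Y_{r+h}\ge b_r$ for a.e.\ $h\in H$. Since $H^*$ and $H$ differ by a null set, $\{r:v-r\in H^*\}$ has density $1$ at $t$. By (G1) we can therefore choose $r\in I$ with the stated property, with $v-r\in H^*$, and with $b_r>b_t$. Then $Y\ge b_r$ a.e.\ on $r+H$, a set of density $1$ at $v$. Both one-sided limits of $Y$ at $v$ are thus at least $b_r>b_t$. This contradicts \eqref{touch}.

\emph{Case (G2).} The level $a=b_t$ is flat, and it is finite by \eqref{touch}. Let $S=I\cap\{b=a\}$ and $\psi=1_S*1_H$. The function $\psi$ is continuous. Moreover $\psi(v)>0$, because $S$ and $v-H$ both have density $1$ at $t$. By the definition of $H$,
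\[
\int_0^\iy\psi(s)1_{\{Y_s<a\}}\,ds=\int_H\int_S1_{\{Y_{r+h}<b_r\}}\,dr\,dh=0.
\]
Hence $Y\ge a$ a.e.\ near $v$, and by right continuity everywhere near $v$. Together with \eqref{touch}, this shows that the infimum of $Y$ over a small rational interval around $v$ equals $a$. This contradicts the choice of the path.
\end{proof}

A \emph{weak solution} is a Borel function $b$ together with a mean-one exponential random variable $\tau$, defined on a space carrying $Z$, such that a.s.
\begin{equation}\label{weak}
\uY_\tau\le b_\tau,\qquad Y_r\ge b_r\ \text{ for a.e.\ }r<\tau.
\end{equation}
Here $\tau$ is not required to be a stopping time. If $(\xi,\ell)$ solves \eqref{fbp}, then $(\ell,\tau_\ell)$ is a weak solution. Define the crossing time
\[
\theta_b=\inf\{t:\leb\{r<t:Y_r<b_r\}>0\}.
\]
By Lemma \ref{cross}, a.s.,
\begin{equation}\label{star}
t\in G_b\ \text{ and }\ \uY_t\le b_t\quad\Longrightarrow\quad\theta_b\le t.
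\end{equation}

\begin{lemma}\label{uniq}
If $(b,\tau)$ is a weak solution, then $\tau=\theta_b$ a.s. If $(c,\sigma)$ is another one, then $\theta_b=\theta_c$ a.s. In particular, all weak solutions give the same law of $(Z,\tau)$.
\end{lemma}

\begin{proof}
The second part of \eqref{weak} gives $\tau\le\theta_b$. Since $\tau$ has a density, $\tau\in G_b$ a.s., and \eqref{star} gives $\theta_b\le\tau$.

We can now realize $\tau=\theta_b$ and $\sigma=\theta_c$ as functions of one path $Z$. Both lie in $G_b\cap G_c$ a.s. Let $K=\{b>c\}$. If $\tau\notin K$, then $\uY_\tau\le b_\tau\le c_\tau$, so $\sigma\le\tau$ by \eqref{star}. In the same way, $\sigma\in K$ implies $\tau\le\sigma$. Thus $\tau\wedge\sigma$ equals $\tau$ when it falls in $K$, and equals $\sigma$ otherwise. For every $t$,
\[
\PP(\tau\wedge\sigma\le t)\le\PP(\tau\in[0,t]\cap K)+\PP(\sigma\in[0,t]\setminus K)=1-e^{-t}.
\]
So $\E(\tau\wedge\sigma)\ge1=\E\tau=\E\sigma$, which forces $\tau=\sigma$ a.s.
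\end{proof}

\subsection{Proof of Theorem \ref{main}}
Uniqueness of $\xi$ follows from Lemma \ref{uniq}. Existence and convergence are proved together.

\medskip
Step 1. \emph{Lines of descent.} Let the particles move and branch without any removals, and call this the free system. The selected system is embedded in it by declaring removed particles, and their subsequent offspring, dead. Let $\mathcal N_T$ be the set of free particles born by time $T$.

The line of $\alpha\in\mathcal N_T$ follows $\alpha$ from its birth until $T$, and follows the line of its parent before that birth. Continue the line after $T$ with the dynamics of $Z$, using independent randomness. Denote its position and fitness by $\hat Z^\alpha=(Z^\alpha,Y^\alpha)$, and set
\[
R^N_T=\frac{e^{-T}}N\sum_{\alpha\in\mathcal N_T}\del_{\hat Z^\alpha}.
\]
In the family of one initial particle, the lines that pass to a child exactly at times $s_1<\dots<s_k\le T$ have intensity $ds_1\cdots ds_k$. This is $e^T$ times the law of the relocation times of $Z$ on $[0,T]$. So if the particle starts at $x$, the sum of $\Phi(\hat Z^\alpha)$ over its family has mean $e^T\E_x\Phi(\hat Z)$ (the many-to-one formula). Given the initial positions, the $N$ families are independent. Their sizes are geometric, with second moment at most $2e^{2T}$. Hence, for Borel $\Phi$ with $|\Phi|\le1$ and all $T$,
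\begin{equation}\label{lln}
\E\Big(\ip{R^N_T}\Phi-\int\E_x\Phi(\hat Z)\,\bar\xi^N_0(dx)\Big)^2\le\frac2N.
\end{equation}
By Assumption \ref{ass}(iii), $R^N_T\to\law(\hat Z)$ in probability, both for fixed $T$ and for $T=N$.

Take $T=N$. Let $\tau^\alpha$ be the first time at which the particle followed by the line of $\alpha$ is dead, with $\tau^\alpha=\iy$ if there is no such time in $[0,N]$. When $\tau^\alpha<\iy$, that particle is the one removed at time $\tau^\alpha$. The selection rule therefore gives
\begin{equation}\label{order}
\tau^\alpha<\tau^\beta\quad\Longrightarrow\quad Y^\alpha_{\tau^\alpha}\le Y^\beta_{\tau^\alpha}.
\end{equation}
Define a random measure on $\mathbb D\times[0,\iy]$, whose coordinates we denote by $(\hat Z,\tau)$, by
\[
Q^N=\frac{e^{-N}}N\sum_{\alpha\in\mathcal N_N}\del_{(\hat Z^\alpha,\tau^\alpha)}.
\]
For $t\le N$, the lines with $\tau^\alpha>t$ are those passing through one of the $N$ particles living at time $t$. Given the history up to $t$, the numbers of lines through these particles are independent geometric variables with mean $e^{N-t}$. Thus, for $|g|\le1$ and $f(x)=g(x,F(x))$,
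\begin{equation}\label{slice}
\E\Big(\ip{Q^N}{g(\hat Z_t)1_{\{\tau>t\}}}-e^{-t}\ip{\bar\xi^N_t}f\Big)^2\le\frac1N.
\end{equation}
In particular, $Q^N(\tau>t)\to e^{-t}$ in probability.

\medskip
Step 2. \emph{Limits are weak solutions.} Realize all the systems on one probability space. Every subsequence has a further subsequence along which, a.s., $R^N_N\to\law(\hat Z)$ and $Q^N(\tau>t)\to e^{-t}$ for all rational $t$. Fix such an outcome. Then $(Q^N)$ is tight, because its first marginals converge and $[0,\iy]$ is compact. Let $Q$ be a limit point. Under $Q$, $\hat Z$ has its original law and $\tau$ is exponential with mean $1$. Put
\[
b_t=\inf\{a:Q(Y_t<a,\ \tau>t)>0\}.
\]
Since $Y$ has no fixed discontinuities, $t\mapsto Q(Y_t<a,\tau>t)$ is lower semicontinuous. So $b$ is upper semicontinuous. For each $r$ we have $Q(Y_r<b_r,\tau>r)=0$, and Fubini's theorem gives the second part of \eqref{weak}.

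For the first part, use primes for the second factor in $(\mathbb D\times[0,\iy])^2$. The map $(y,s)\mapsto\underline y_s$ is lower semicontinuous and $(y,s)\mapsto\overline y_s$ is upper semicontinuous; see \cite[Proposition 3.6.5]{EK}. Hence
\[
O=\{0<\tau<\tau',\ \uY_\tau>\overline{Y'}_\tau\}
\]
is open. By \eqref{order}, $Q^N\otimes Q^N(O)=0$, and so $Q\otimes Q(O)=0$. Under $Q\otimes Q$, the time $\tau$ is independent of $Y'$, so $Y'$ is a.s.\ continuous at $\tau$. Conditioning on $(\hat Z,\tau)$ now gives $\uY_\tau\le b_\tau$, $Q$-a.s.

Thus $(b,\tau)$ is a weak solution. By Lemma \ref{uniq}, $Q$ depends neither on the outcome nor on the subsequence. Therefore $Q^N\to Q$ in probability.

\medskip
Step 3. \emph{Existence.} Set $\xi_t=e^tQ(Z_t\in\cdot\,,\tau>t)$. Then $\xi$ is continuous and $\la=b$ on $(0,\iy)$. Let $\ell=\la$ on $G_\la$ and $\ell=-\iy$ elsewhere. By \eqref{star}, $\tau=\theta_\la\le\tau_\ell$ a.s. By the definition of $\theta_\la$, there are $r_n\downarrow\tau$ with $Y_{r_n}<\la_{r_n}$. Upper semicontinuity gives $Y_\tau\le\la_\tau$, and $\la_\tau=\ell_\tau$ a.s. Hence $\tau_\ell=\tau$, the infimum is attained, and $(\xi,\ell)$ is a solution.

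\medskip
Step 4. \emph{Convergence.} Let $g$ be continuous with $|g|\le1$. The function $g(\hat Z_t)1_{\{\tau>t\}}$ is $Q$-a.e.\ continuous. By Step 2 and \eqref{slice}, $\ip{\bar\xi^N_t}f\to\ip{\xi_t}f$ in probability for each $t$.

Let $J^N$ count the births in the selected system. It is a Poisson process of rate $N$. For $s<s'\le T$, let $\Phi_{s,s'}$ be the oscillation of $g(\hat Z)$ on $[s,s']$. Then
\[
\sup_{t\in[s,s']}|\ip{\bar\xi^N_t-\bar\xi^N_s}f|\le\frac2N(J^N_{s'}-J^N_s)+e^T\ip{R^N_T}{\Phi_{s,s'}}.
\]
Since $\hat Z$ has no fixed discontinuities, the right side converges in probability to $2(s'-s)+e^T\E\Phi_{s,s'}$. For the same reason, and by compactness of $[0,T]$, this limit tends to $0$ uniformly as $s'-s\to0$. The function $t\mapsto\ip{\xi_t}f$ is continuous, so a fine partition of $[0,T]$ completes the proof. \qed

\section{Motionless particles}\label{s4}

\begin{proof}[Proof of Theorem \ref{still}]
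Let $\pi=\sum_k2^{-k}\mu\rho^k$. Each $\mu_t$, $t>0$, is equivalent to $\pi$. Also $\inf_{[p,q]}Y$ is one of the successive values of $Y$, whose laws are atomless. This verifies Assumption \ref{ass}(i),(ii).

For a finite measure $\nu\ll\pi$ of mass at least $1$, let $C\nu=1_{\{F>a\}}\nu$, with $a\in[-\iy,\iy)$ chosen to make the mass $1$. Given another such measure $\nu'$, one of $C\nu'$ and $1_{\{F>a\}}\nu'$ dominates the other. Their masses differ by $|(\nu'-\nu)(F>a)|$. So, for $|f|\le1$,
\begin{equation}\label{cut}
|\ip{C\nu'-C\nu}f|\le|\ip{\nu'-\nu}{f1_{\{F>a\}}}|+|\ip{\nu'-\nu}{1_{\{F>a\}}}|.
\end{equation}
In particular $C$ is $2$-Lipschitz in total variation. Picard iteration in $L^1(\pi)$ gives a solution of
\[
\tilde\xi_t=C\nu_t,\qquad\nu_t=\mu+\int_0^t\tilde\xi_s\rho\,ds.
\]

Take i.i.d.\ initial positions. Let $\bar\nu^N_t$ put mass $1/N$ at each initial particle and at each particle born in the selected system by time $t$. By induction on the births, the living particles are the $N$ fittest of these. Hence the proof of \eqref{cut} applies with $\nu=\nu_t$, $\nu'=\bar\nu^N_t$, and $\bar\xi^N_t$ in place of $C\nu'$. The test functions on its right side are then deterministic. Moreover,
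\[
\ip{\bar\nu^N_t-\nu_t}f=\ip{\bar\xi^N_0-\mu}f+\int_0^t\ip{\bar\xi^N_s-\tilde\xi_s}{\rho f}\,ds+M_t,
\]
where $M$ is a martingale with $\E M_t^2\le t/N$. Let $D(t)$ be the supremum, over $s\le t$ and $|f|\le1$, of the $L^2$ norm of $\ip{\bar\xi^N_s-\tilde\xi_s}f$. We obtain
\[
D(t)\le2(1+\sqrt t)N^{-1/2}+2\int_0^tD(s)\,ds.
\]
Gronwall's lemma gives the bound in (b) with $\tilde\xi$ in place of $\xi$. Theorem \ref{main} then shows $\tilde\xi=\xi$. Since $\xi_t(F\le\la_t)=0$, the cutting level can be taken to be $\la_t$. This proves (a) and (b).

In (c), $\la_t$ is the largest root $a$ of $\nu_t(F>a)=1$, and $\nu_t\ge\mu$ gives $\la_t\ge\la_0$. The function $\nu_t(F>a)$ is jointly continuous, nondecreasing in $t$, and strictly decreasing in $a\ge\la_0$. So $\la$ is continuous and nondecreasing. As $\ell^N$ is also nondecreasing, it suffices to prove convergence at fixed $t$.

Since $\xi_t(F<\la_t+\eps)>0$, we have $\ell^N_t<\la_t+\eps$ whp. If $\la_t=\la_0$, the lower bound follows from $\ell^N_t\ge\ell^N_0$. Otherwise take $\la_0\le a<a'<\la_t$. On $\{\ell^N_t\le a\}$, all initial particles with fitness above $a$ are still living, so
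\[
\bar\xi^N_t(F\le a')\ge\bar\xi^N_0(a<F<a').
\]
The left side tends to $0$ and the right side to a positive number. Hence $\ell^N_t>a$ whp.
\end{proof}

\section{Brownian particles}\label{s5}

In this section $X$ is Brownian motion in $\R^d$, and $F$ is continuous with null level sets. Except in Lemma \ref{verify}, $\rho(x,\cdot)=\del_x$, so that $Z=B$.

\subsection{Valleys}

\begin{lemma}\label{verify}
Suppose that $F$ has no valley and that, for each $a$, $\rho(x,\{F=a\})=0$ for a.e.\ $x$. Then Assumption \ref{ass}(i),(ii) hold for every $\mu$.
\end{lemma}

\begin{proof}
For $t>0$, $\mu_t$ is absolutely continuous and dominates $e^{-t}\mu*p_t$. So it is equivalent to Lebesgue measure, which gives (ii).

The position of $Z$ just before each relocation also has a density. Hence a.s.\ none of $Y_p$, $Y_q$, and $Y_{s-}$, $Y_s$ for relocation times $s$, equals $a$. If $\inf_{[p,q]}Y=a$, then $a$ is therefore the minimum of $Y$ over some rational interval containing no relocation. This has probability $0$, because $F$ has no valley.
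\end{proof}

\begin{proof}[Proof of Theorem \ref{bbm}(a)]
The first assertion follows from Lemma \ref{verify}. Now let $F$ have a valley at level $a$. Put
\[
\zeta=\inf\{t\ge0:F(B_t)<a\},\qquad V=\{t<\zeta:F(B_t)=a\}.
\]
Since $F(B_p)\ne a$ and $F(B_q)\ne a$ a.s., the Markov property at time $p$ yields a point $x$ with $F(x)>a$ and $\PP_x(V\ne\emptyset)>0$. By Kellogg's theorem, the points of a closed set that are irregular for it form a polar set; see \cite{PS}. So $B$ returns to $\{F=a\}$ infinitely often immediately after its first visit. Choose $R$ such that $V\cap(0,R)$ is infinite with positive $\PP_x$-probability.

Since $F(x)>a$, we can choose $\del\in(0,\frac12)$ with $\PP_x(\zeta\le2\del)\le\del/12$. Define
\[
m=\int_0^\iy w(s)\,\PP_x(B_s\in\cdot\,,\zeta>s)\,ds,\qquad w=\tfrac1{12}1_{[0,R]}+\del^{-1}1_{[0,\del]}.
\]
This measure is absolutely continuous, with mass $|m|\ge\frac12$. Let $\mu=m/|m|$. Suppose that $(\xi,\ell)$ is a solution, and write $\tau=\tau_\ell$.

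We first show that $\ell\ge a$ a.e.\ on $(0,\del)$. Fix $c<a$, and let $\sigma\ge\zeta$ be the hitting time of $\{F\le c\}$. For Borel $A\subset(0,\del)$,
\[
\PP_\mu(\sigma\in A)\le2\int w(s)\PP_x(\sigma-s\in A)\,ds\le2\Big(\frac1{12}+\frac{\PP_x(\sigma\le2\del)}\del\Big)\leb(A)\le\frac{\leb(A)}3.
\]
Let $K=\{t\in(0,\del):\ell_t\le c\}$. If $\tau\in K$ then $\sigma\le\tau$. If $\sigma<\tau\wedge\del$ then $\sigma\in K$. Hence
\[
\PP_\mu(\tau<\del)\le\PP_\mu(\tau\wedge\sigma<\del)\le\PP_\mu(\sigma\in K)+\PP_\mu(\tau\in(0,\del)\setminus K).
\]
It follows that $e^{-1/2}\leb(K)\le\PP_\mu(\tau\in K)\le\leb(K)/3$. So $K$ is null, and we let $c\uparrow a$.

A visit to $\{F=a\}$ at a time in $\{\ell\ge a\}$ cannot precede $\tau$. So for $t<\del$,
\[
\PP_\mu(\tau\le t)\ge\frac1{12|m|}\,\E_x\,\leb\big\{s\in[0,R]:v-s\in(0,t)\cap\{\ell\ge a\}\text{ for some }v\in V\big\}.
\]
If $V\cap(0,R)$ has at least $k$ points, the measure inside the expectation is at least $kt$ for all small $t$. By Fatou's lemma, $\PP_\mu(\tau\le t)/t\to\iy$ as $t\downarrow0$. This is impossible for an exponential $\tau$.
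\end{proof}

\subsection{The free boundary}
From now on $F$ has no valley and, without loss of generality, is $1$-Lipschitz. Let $\tau=\theta_\la$.

\begin{proof}[Proof of Theorem \ref{bbm}(b)]
If $c>\la_t$, then $\xi_t(F<c)>0$. By the locally uniform convergence of $\bar\xi^N$,
\begin{equation}\label{up}
\text{whp, $\ell^N<c$ throughout a fixed neighborhood of $t$.}
\end{equation}

For a lower bound, fix $T$ and let $\del_j=2^{-j}$ and $j_N=\lfloor\frac12\log_2N\rfloor$. Call $\alpha\in\mathcal N_T$ \emph{$j$-rough} if $\|Z^\alpha_r-Z^\alpha_{r'}\|>\del_j^{1/4}$ for some $r,r'\le T$ with $|r-r'|\le4\del_j$. The expected number of such particles is $Nq_j$, where $q_j\le C_T\del_j^{-1}\exp(-c_d\del_j^{-1/2})$. Choose $j_0$ so that $q_j\le\del_j/16$ for $j\ge j_0$. Whp, the following hold for all $j_0\le j\le j_N$:
\begin{enumerate}
\item at most $N\del_j/8$ particles are $j$-rough;
\item every subinterval of $[0,T]$ of length $\del_j$ contains at least $N\del_j/4$ removal times;
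\item no particle is $j_N$-rough.
\end{enumerate}
For (1), use \eqref{lln} for finitely many $j$, and Markov's inequality with $\sum_jq_j/\del_j<\iy$ for the rest. For (2), apply the Poisson tail bound to the dyadic intervals of length $\del_j/2$. Item (3) holds because $Nq_{j_N}\to0$.

Fix $s\in(0,T)$ with $\la_s>-\iy$, and fix $\eps,\eta>0$. Call $\alpha\in\mathcal N_T$ \emph{low} if at time $s$ its line passes through a living particle of fitness less than $\la_s-\eps$. Since $\bar\xi^N_s(F\le\la_s-\eps)\to0$, whp fewer than $N\eta/32$ particles are low. We work on the intersection of these events.

Let $r\le T$ satisfy $\eta\le r-s\le\del_{j_0}$, and define $j$ by $2\del_j\le r-s<4\del_j$. For $j\le i\le j_N$, items (1) and (2) provide a time $s_i\in[r-2\del_i,r-\del_i)$ at which the removed particle is not $i$-rough. For $i=j$ we can also require that it is not low. The line of a removed particle passes through living particles at all earlier times. Therefore
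\[
\ell^N_{s_j}\ge\la_s-\eps-\del_j^{1/4},\qquad \ell^N_{s_i}\ge\ell^N_{s_{i-1}}-\del_i^{1/4}\quad(j<i\le j_N).
\]
By (3), $\ell^N_r\ge\ell^N_{s_{j_N}}-\del_{j_N}^{1/4}$. Summing, we find an absolute constant $C$ such that whp
\begin{equation}\label{low}
\ell^N_r\ge\la_s-\eps-C(r-s)^{1/4}\quad\text{for all }r\in[s+\eta,s+\del_{j_0}]\cap[0,T].
\end{equation}
Comparison with \eqref{up} gives
\begin{equation}\label{mod}
\la_r\ge\la_s-C(r-s)^{1/4},\qquad0<s<r\le(s+\del_{j_0})\wedge T.
\end{equation}
Since $\la_\tau\ge F(B_\tau)$, $\la$ is finite a.e., and by \eqref{mod} it is finite on all of $(0,\iy)$. By \eqref{mod} and upper semicontinuity, $\la$ is right continuous and has left limits $\la_{t-}\le\la_t$.

Suppose that $\la_{t-}<c_1<c_2<\la_t$. Choose $s<t$ so close to $t$ that $\la<c_1$ on $[s,t)$ and $\xi_s(F>c_1)>0$. Let $U$ be a component of $\{F>c_1\}$ charged by $\xi_s$. Since $\la_s<c_1$, we have $U\ne\R^d$. So $U$ has a boundary point, and near it there is an open subset of $U$ on which $F<c_2$. With positive probability $\tau>s$, the path $B$ stays in $U$ during $[s,t]$, and $F(B_t)<c_2$. On this event $\tau>t$ a.s., which contradicts $\la_t>c_2$.

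Thus $\la$ is continuous. Covering a compact subset of $(0,\iy)$ by finitely many short intervals and using \eqref{up} and \eqref{low} gives the uniform convergence.
\end{proof}

\subsection{Classical solutions}
Assume \eqref{desc} as well. Since $\la$ is continuous, $\tau=\inf\{t>0:F(B_t)<\la_t\}$. With $\PP^t_{y,x}$ the law of the Brownian bridge from $y$ to $x$ in time $t$, a density of $\xi_t$ is
\[
u(x,t)=e^t\int p_t(x-y)\,\PP^t_{y,x}\big(F(B_r)\ge\la_r,\ 0<r\le t\big)\,\mu(dy)\le e^t(2\pi t)^{-d/2}.
\]
Time reversal gives, for $0<s<t$,
\begin{equation}\label{fk}
u(x,t)=e^s\,\E_x\big[u(B_s,t-s);\ F(B_r)\ge\la_{t-r},\ 0\le r\le s\big].
\end{equation}
So $u$ vanishes in $\{F<\la\}$. In the open set $\{F>\la\}$, $e^{-t}u$ has the parabolic mean value property, so $u$ is smooth there and $\partial_tu=\frac12\Delta u+u$. Note also that $\la_t<\sup F$, because level sets are null. Continuity of $u$ at the boundary rests on the next lemma.

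\begin{lemma}\label{slow}
For every $t>0$, $\liminf_{s\downarrow0}s^{-1/2}(\la_t-\la_{t-s})<\iy$.
\end{lemma}

\begin{proof}
Suppose the ratio tends to $\iy$, and put $a=\la_t$. We show that too much mass is then removed just before time $t$. Below, $c$ denotes positive constants that do not depend on $s$.

The process $e^{-v/2}(B_{e^v}-B_0)$ is a stationary Ornstein--Uhlenbeck process. Fix $K$ so large that, from any point of the ball of radius $K/2$, this process stays in the ball of radius $K$ for one time unit and ends in the smaller ball with probability at least $e^{-1/4}$. Then, for fixed $\del$ and $s<\del$,
\begin{equation}\label{ou}
\PP(\|B_r-B_0\|\le K\sqrt r\text{ for all }r\in[s,\del])\ge cs^{1/4}.
\end{equation}

Choose $x_1$ with $F(x_1)>a$ and $u(x_1,t)>0$, and let $U$ be its component in $\{F>a\}$. Since $\la_{t-s}<a$ for small $s$, $U\ne\R^d$. Fix $x_0\in\partial U$, so that $F(x_0)=a$. Take $\del<t$ so small that $u(x_1,t-\del)>0$ and
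\[
\la_{t-r}<a-(K+1)\sqrt r,\qquad0<r\le\del.
\]
The union of $U$ and the closed ball of radius $(K+1)\sqrt\del$ about $x_0$ is connected, and it lies in $\{F>\la_{t-\del}\}$. By the strong maximum principle, $u(\cdot,t-\del)\ge c$ on that ball.

Let $S_s=\{x:\|x-x_0\|<\sqrt\del,\ a-\sqrt s\le F(x)<a\}$. By time reversal, the measure $\PP(B_t\in\cdot\,,\tau>t-s)$ has density
\[
x\mapsto e^{-(t-\del)}\E_x\big[u(B_\del,t-\del);\ F(B_r)\ge\la_{t-r},\ s\le r\le\del\big].
\]
For $x\in S_s$, the event in \eqref{ou} implies the constraint in this expectation, and it places $B_\del$ in the ball above. So the density is at least $cs^{1/4}$ on $S_s$.

By the choice of $x_0$ and by \eqref{desc}, the set $\{\|x-x_0\|<\sqrt\del\}$ contains two closed balls of equal radius, with $F>a$ on one and $F<a$ on the other. Join their corresponding points by parallel segments. Since $F$ is $1$-Lipschitz, for small $s$ each segment meets $S_s$ in length at least $\sqrt s$. Hence $\leb(S_s)\ge c\sqrt s$, and
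\[
cs^{3/4}\le\PP(F(B_t)<\la_t,\ \tau>t-s)\le\PP(t-s<\tau\le t)\le s.
\]
This is false for small $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bbm}(c)]
Let $F(x)=\la_t$. By \eqref{desc} and the Lipschitz property, there is $\kappa>0$ such that $F(x+y)\le F(x)-\kappa\|y\|$ for all small $y$ in an open cone. By Lemma \ref{slow}, there are $s_n\downarrow0$ and $M$ with $\la_{t-s_n}\ge\la_t-M\sqrt{s_n}$. By Brownian scaling, $\PP_x(F(B_{s_n})<\la_{t-s_n})$ is bounded away from $0$ for large $n$. By Blumenthal's law, a.s.\ infinitely many of these events occur.

The event in \eqref{fk} therefore has probability $0$ at $(x,t)$. It is defined by closed conditions, so its probability is upper semicontinuous in $(x,t)$. Hence $u$ vanishes and is continuous at $(x,t)$, and $(u,\la)$ is a classical solution.

Let $(\tilde u,\ell)$ be any classical solution. Then $e^{-t}\tilde u$ is a nonnegative subsolution of the heat equation with mass at most $1$. By the local mean value inequality it is bounded on $\R^d\times[s,\iy)$ for each $s>0$. Let $Q_s$ be the law of $(B,\sigma)$, where $B$ is constant up to time $s$, has law $\tilde u(x,s)dx$ at that time, and is Brownian afterwards, and where $\sigma=\inf\{t>s:F(B_t)\le\ell_t\}$. The Feynman--Kac formula gives
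\[
\tilde u(x,t)dx=e^{t-s}Q_s(B_t\in dx,\ \sigma>t),\qquad t>s.
\]
In particular, $\sigma-s$ is exponential with mean $1$.

As $s\downarrow0$, the laws $Q_s$ have a limit point. Under it, $B$ is Brownian motion with initial law $\mu$, and by continuity of $\ell$, $(\ell,\sigma)$ is a weak solution. Lemma \ref{uniq} gives $\sigma=\tau$, and so $\tilde u=u$. Finally $\ell_\tau=F(B_\tau)=\la_\tau$ a.s. Thus $\ell=\la$ a.e., and by continuity everywhere.
\end{proof}

\appendix
\section{Proof of Proposition \ref{cex}}

The function $F$ will have valleys at $1$ and $-1$, and which of them receives the removals will depend on $N$. Let $\mu$ be uniform on $[-2,2]$. Fix $\del>0$ so small that $\mu*p_s(\pm1)\ge\frac15$ for $s\le2\del$, and
\[
\sqrt{2\del/\pi}\le\tfrac1{10},\qquad e^\del\,\PP_\mu(B\text{ leaves }[-3,3]\text{ by time }\del)\le\del/4.
\]
We claim that for $z=\pm1$ and each $r>0$, uniformly in $F$,
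\begin{equation}\label{near}
\int_0^\del\PP(\text{no living particle is within $r$ of $z$ at time }t)\,dt\to0.
\end{equation}
Choose $h\le\del$ with $p_h(r)<\frac1{20}$. Apply It\^o's formula to $s\mapsto\ip{\bar\xi^N_s}{p_{t-s+h}(\cdot-z)}$, and discard the nonnegative contribution of the newborns. This gives
\[
\ip{\bar\xi^N_t}{p_h(\cdot-z)}\ge\ip{\bar\xi^N_0}{p_{t+h}(\cdot-z)}-\frac1N\int_0^t\frac{dJ^N_s}{\sqrt{2\pi(t-s+h)}}+M,
\]
where $\E M^2\le C_h/N$. The laws of the first two terms on the right do not depend on $F$, and their limit is at least $\frac15-\frac1{10}$. If no particle is within $r$ of $z$, the left side is less than $\frac1{20}$. Bounded convergence proves \eqref{near}. In the other direction, domination by the free system gives
\begin{equation}\label{far}
\PP(\text{some living particle is within $N^{-2}$ of $z$ at time }t)\le e^\del/N,\qquad t\le\del.
\end{equation}

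Let $r_1=\frac12$. Given $r_k$, choose $N_k$ so large that the integral in \eqref{near}, with $r=r_k$, is at most $1/k$ for all $F$, and that $r_k':=N_k^{-2}<r_k$. Put $r_{k+1}=r_k'/2$. The intervals $[r'_k,r_k]$ are disjoint and decrease to $0$. So there are increasing homeomorphisms $f_+,f_-$ of $[0,1]$ with
\[
f_+(r_k)<f_-(r'_k)\quad(k\text{ odd}),\qquad f_-(r_k)<f_+(r'_k)\quad(k\text{ even}).
\]
Define
\[
F(x)=\begin{cases}
2-|x+3|,&x\le-2,\\
f_-(|x+1|),&-2\le x\le0,\\
f_+(|x-1|),&0\le x\le2,\\
x-1,&x\ge2.
\end{cases}
\]
This is a continuous surjection with finite level sets.

Let $N=N_k$ with $k$ odd. Suppose that just before a birth some particle is within $r_k$ of $1$ and none is within $r'_k$ of $-1$. Then the removed particle is either within $r_k$ of $1$ or outside $[-3,3]$. Removals occur at rate $N$. By the many-to-one formula, the expected number of removals outside $[-3,3]$ by time $\del$ is at most $N\del/4$. By \eqref{near} and \eqref{far}, the expected number of removals farther than $r_k$ from $1$ is therefore at most $N(\del/4+o(1))$, out of an expected total of $N\del$.

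Let $\varphi(x)=\sin(\pi x/2)$, so that $\frac12\varphi''+\varphi=-\gamma\varphi$ with $\gamma=\pi^2/8-1$. Write $x_s$ for the position of the particle removed at a removal time $s$. It\^o's formula and $\ip\mu\varphi=0$ give
\[
\E\ip{\bar\xi^N_\del}\varphi=-\frac1N\,\E\sum_{s\le\del}e^{-\gamma(\del-s)}\varphi(x_s)\le-\tfrac34\del e^{-\gamma\del}+\tfrac14\del+o(1).
\]
This is less than $-\del/3$ for large odd $k$. By the same argument, the expectation exceeds $\del/3$ for large even $k$. Hence $\bar\xi^N_\del$ does not converge in law. \qed

\end{document}
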